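\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\List}{\mathcal L}
\newcommand{\la}{\mathsf a}
\newcommand{\lp}{\mathsf p}
\newcommand{\lqq}{\mathsf q}
\newcommand{\lb}{{\vdash}}
\newcommand{\rb}{{\dashv}}
\newcommand{\Next}{\textup{\textsc{Next}}}
\newcommand{\Find}{\textup{\textsc{Find}}}

\title{Faster Unique Decipherability Testing\\ and a Matching Combinatorial Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of words is uniquely decipherable if no message can be split into these words in two ways. Sardinas and Patterson gave a test for this property in 1953. Its best implementations date from the early 1980s and take time $O(kL)$ for $k$ words of total length $L$. It has been conjectured that linear time is possible.

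We prove the following results.
\begin{itemize}
\item Unique decipherability can be tested deterministically in time $\tO(L^{4/3})$.
\item Under the combinatorial 4-Clique conjecture, no combinatorial algorithm takes time $O(L^{4/3-\eps})$, even over a binary alphabet.
\item There is also a deterministic $\tO(Lk^{7/8})$ algorithm. Thus the classical bound is not optimal for sets of few long words either.
\end{itemize}
The first two results extend to testing finite deciphering delay and circularity. For all three tests, the exponent of combinatorial algorithms is therefore conditionally equal to $4/3$.
\end{abstract}

\section{Introduction}

Let $C$ be a set of $k$ nonempty \emph{codewords} of total length $L$. A \emph{message} is a concatenation of codewords, and $C$ is \emph{uniquely decipherable} if every message arises from only one sequence of codewords. For example, $\{0,01,10\}$ is not uniquely decipherable, since $0\cdot 10=01\cdot 0$. This property defines variable-length codes, and in algebraic terms it says that $C$ freely generates a monoid~\cite{BPR}.

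Sardinas and Patterson~\cite{SP} showed in 1953 how to decide it. Rodeh~\cite{Rodeh}, Apostolico and Giancarlo~\cite{AG}, and Hoffmann~\cite{Hoffmann} obtained tests that run in time $O(kL)$. Hoffmann also gave an $O(L\log k)$ test for sets that are linearly ordered by the prefix relation. To our knowledge, the general bound has not been improved since. It is nearly quadratic in the input size in the worst case, although an easy count shows that $\tO(L\min\{k,\sqrt L\})$ suffices (see Section~\ref{sec:prelim}). Gusfield~\cite{Gusfield} records the conjecture that the problem has a linear-time solution.

We are not aware of any superlinear conditional lower bound. The question can be phrased as ambiguity of a finite automaton, for which Drabik et al.~\cite{Drabik} gave quadratic conditional lower bounds. Their reductions produce general automata, however, and not lists of words.

More is known about the \emph{Word Break} problem, which asks whether one given text of length $n$ splits into words from a dictionary of size $m$. Improving on Backurs and Indyk~\cite{BI}, Bringmann, Gr\o nlund, and Larsen~\cite{BGL} solved it in time $\tO(nm^{1/3}+m)$ and proved a matching lower bound for combinatorial algorithms. Neither result transfers directly. Their algorithm sweeps one text from left to right, whereas unique decipherability concerns infinitely many texts. Their reduction uses a dictionary that is ambiguous on most inputs, whatever the answer is.

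\subsection{Our Results}

We carry the approach of~\cite{BGL} over to unique decipherability and obtain matching bounds in terms of the input size.

\paragraph{Algorithm.}
Our main algorithm works for any alphabet and any number of codewords.

\begin{theorem}\label{thm:algo}
Unique decipherability can be tested deterministically in time $\tO(L^{4/3})$. If the answer is negative, two factorizations of a shortest ambiguous message can be found in the same time.
\end{theorem}

From~\cite{BGL} we take the idea of grouping words by length, checking a few candidate words one by one, and treating the rest by convolutions that are shared along the prefix tree. The obstacle is that positions inside a codeword become reachable one at a time and in no particular order, so there is no batch to convolve. We let the convolutions go out of date and correct them from short buffers. This is a known technique for dynamic convolution~\cite{RT,CGLS}, where it costs a square-root factor. Here its cost can be balanced against the other two, and the exponent of Word Break survives.

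\paragraph{Lower Bound.}
As usual, \emph{combinatorial} is an informal term that excludes fast matrix multiplication. As in~\cite{BGL}, it allows fast convolution, so our algorithms qualify. We use the case $r=4$, and separately the weaker case $r=3$, of the following standard conjecture.

\begin{conjecture}\label{conj}
For $r\ge3$ and $\eps>0$, no combinatorial algorithm detects an $r$-clique in an $n$-node graph in time $O(n^{r-\eps})$.
\end{conjecture}

The case $r=3$ is equivalent to the Boolean matrix multiplication conjecture~\cite{VW}; see~\cite{CLW} for recent subpolynomial savings.

\begin{theorem}\label{thm:lower}
The following hold for testing unique decipherability over a binary alphabet, for every $\eps>0$.
\begin{enumerate}
\item Under Conjecture~\ref{conj} for $r=4$, no combinatorial algorithm takes time $O(L^{4/3-\eps})$ or $O(Lk^{1/2-\eps})$.
\item Under Conjecture~\ref{conj} for $r=3$, no combinatorial algorithm takes time $O(L^{6/5-\eps})$.
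\item For $\delta\ge0$, any $O(L^{1+\delta})$ algorithm, combinatorial or not, detects 4-cliques in time $\tO(n^{3+3\delta})$.
\end{enumerate}
\end{theorem}

So the linear-time conjecture is conditionally false for combinatorial algorithms. The restriction matters: several hardness hypotheses have recently been refuted by algebraic algorithms (see~\cite{Fischer}), and we do not exclude that such methods beat $L^{4/3}$. The reduction uses the key idea of~\cite{BGL}, which is to remember a node of the graph as the offset of a cut inside a block of text. What we add is a way to keep \emph{all} messages unambiguous when there is no clique.

\paragraph{Few Codewords.}
Theorem~\ref{thm:algo} does not improve on $O(kL)$ when $k\le L^{1/3}$. A second algorithm, based on periodicity, covers this range.

\begin{theorem}\label{thm:few}
Unique decipherability can be tested deterministically in time $\tO(Lk^{7/8})$.
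\end{theorem}

Together, the two algorithms are polynomially faster than $L\min\{k,\sqrt L\}$ whenever $k=L^{\Omega(1)}$. We do not determine the best exponent of $k$. For combinatorial algorithms it lies, conditionally, between $1/2$ and $7/8$.

\paragraph{Deciphering Delay and Circularity.}
Two classical strengthenings of unique decipherability have the same complexity. The set $C$ has \emph{finite deciphering delay} if no finite or right-infinite word has two factorizations into codewords. It is \emph{circular} if no word written on a circle has two. For finite sets these are equivalent forms of the usual definitions~\cite[Chapters 5 and 7]{BPR}.

\begin{theorem}\label{thm:more}
Finite deciphering delay and circularity can be tested deterministically in time $\tO(L^{4/3})$. Theorem~\ref{thm:lower} holds for both tests.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:prelim} recalls the graph behind the Sardinas--Patterson test. Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:algo} the matching algorithm. Section~\ref{sec:few} treats few codewords, and Section~\ref{sec:more} treats delay and circularity.

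\section{Preliminaries}\label{sec:prelim}

We work on the word RAM, letters fit into a machine word, and $\tO$ hides factors polylogarithmic in the input size. We write $[n]=\{1,\dots,n\}$. The \emph{positions} $0,\dots,|w|$ of a word $w$ lie between its letters. We write $w[i..j)$ for the fragment between positions $i$ and $j$, and $w[i..)$ for $w[i..|w|)$. A \emph{factorization} of a finite, infinite or circular word is a set of positions, called \emph{cuts}, that divides it into codewords.

We use three standard facts.
\begin{itemize}
\item Polynomials of degree $W$ with 0/1 coefficients can be multiplied over the integers deterministically in time $\tO(W)$.
\item For any $D\subseteq C$, the automaton of Aho and Corasick~\cite{AC}, applied to reversed words, finds in time $\tO(L)$ the longest word of $D$ that starts at each position of each codeword. The failure links of the automaton for $C$ list, in the same time, all suffixes of codewords that are prefixes of codewords.
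\item A word with periods $\rho,\rho'$ and length at least $\rho+\rho'$ has period $\gcd(\rho,\rho')$~\cite{FW}.
\end{itemize}

\paragraph{The Remainder Graph.}
A word $\sigma$ is a \emph{remainder} if there are two nonempty sequences of codewords, with different first elements, that spell $\mu$ and $\mu\sigma$ for some word $\mu$. By cancelling common initial codewords, we see that $C$ is uniquely decipherable if and only if the empty word is not a remainder.

The directed graph $G$ has the $L$ vertices $(w,i)$ with $w\in C$ and $1\le i\le|w|$. The \emph{label} of $(w,i)$ is $w[i..)$. There are two kinds of edges:
\begin{itemize}
\item a \emph{jump edge} $(w,i)\to(w,j)$ if $i<j$ and $w[i..j)\in C$;
\item an \emph{overlap edge} $(u,i)\to(w,j)$ if $u[i..)=w[0..j)$ and $j<|w|$.
\end{itemize}
The \emph{sources} are the vertices $(w,i)$ with $i<|w|$ and $w[0..i)\in C$. The \emph{sinks} are the vertices $(w,|w|)$. The next lemma is the test of~\cite{SP} in graph form.

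\begin{lemma}\label{lem:SP}
The labels of sources are remainders, and the property of having a remainder as label is preserved along edges. The set $C$ is uniquely decipherable if and only if no sink is reachable from a source.
\end{lemma}

\begin{proof}
Consider two sequences of codewords such that the \emph{lagging} one spells a proper prefix of what the \emph{leading} one spells. We say that they are in state $(w,i)$ if the leading sequence ends with $w$ and the lagging one stops at position $i$ of this occurrence of $w$. A source describes two sequences of one codeword each.

Suppose we append a codeword $z$ to the lagging sequence, so that one sequence still spells a prefix of what the other spells. Either $z$ is a prefix of $w[i..)$, which is a jump edge. Or $w[i..)$ is a proper prefix of $z$, which is an overlap edge, and the two sequences swap roles. Conversely, every edge describes such a step. A sink is reached exactly when the two sequences spell the same word. Hence the paths from sources to sinks correspond to the pairs of factorizations of a message that have different first codewords and no common inner cut. A shortest ambiguous message has such a pair.
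\end{proof}

Overlap edges are easy to store. Create a \emph{hub} for every nonempty prefix $p$ of a codeword. Add an edge to this hub from every vertex with label $p$, and an edge from the hub to $(w,|p|)$ whenever $p$ is a proper prefix of $w$. Overlap edges are then the two-edge paths through hubs. There are $O(L)$ hubs and hub edges, and we find them, and the sources, in time $\tO(L)$.

For $D\subseteq C$, the \emph{prefix forest} of $D$ makes each word a child of its longest proper prefix in $D$. The words of $D$ that start at a given position are the ancestors of the longest such word, where a node counts as its own ancestor. So the jump edges leaving a vertex can be listed from longest to shortest in constant time each. They have distinct lengths, so there are at most $\min\{k,\sqrt{2L}\}$ of them. This gives the bound $\tO(L\min\{k,\sqrt L\})$ mentioned in the introduction.

\section{Conditional Lower Bound}\label{sec:lower}

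We derive all parts of Theorem~\ref{thm:lower} from one reduction. Its source is a labelled walk problem, similar to the one used for Word Break in~\cite{BGKL}.

Fix an odd constant $d$, and call $m=(d+1)/2$ the \emph{middle layer}. An instance of \emph{Layered Walk} consists of an integer $n$, disjoint sets of \emph{tags} $\Lambda_1,\dots,\Lambda_d$, a relation $E_x\subseteq[n]^2$ for each tag $x$, and a list $\List\subseteq\Lambda_1\times\dots\times\Lambda_d$. For $x\notin\Lambda_m$, the relation $E_x$ may contain only pairs of the form $(y,y)$. A \emph{solution} is a tuple $(x_1,\dots,x_d)\in\List$ together with $y_0,\dots,y_d\in[n]$ such that $(y_{i-1},y_i)\in E_{x_i}$ for all $i$. The \emph{size} of the instance is $M=n+|\List|+\sum_x(1+|E_x|)$.

\begin{theorem}\label{thm:red}
From a Layered Walk instance one can compute, combinatorially and in time $\tO(nM)$, a set $C$ of $O(M)$ binary words of length $O(n\log M)$ with the following properties. If the instance has a solution, then $C$ is not uniquely decipherable. Otherwise $C$ is uniquely decipherable, has finite deciphering delay, and is circular.
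\end{theorem}

We show the consequences first.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For 4-Clique in a simple graph on $[n]$, take $d=5$. The middle layer has one tag $*$, whose relation is the adjacency relation. Every other layer has a tag for each node $v$, with relation $\{(y,y): y\text{ is adjacent to }v\}$. The list contains $(u,v,*,u,v)$ for every edge $uv$. A solution is an edge $uv$ together with two adjacent common neighbours of $u$ and $v$, that is, a 4-clique. We have $M=O(n^2)$, so $k=O(n^2)$ and $L=\tO(n^3)$. The running times $O(L^{4/3-\eps})$, $O(Lk^{1/2-\eps})$ and $O(L^{1+\delta})$ become $\tO(n^{4-3\eps})$, $\tO(n^{4-2\eps})$ and $\tO(n^{3+3\delta})$, where we may assume that $\eps$ is small. This proves parts 1 and 3.

For triangle detection, pad the graph to $N=n^2$ nodes. Split them into groups $V_1,\dots,V_n$, each identified with $[n]$, and take $d=3$. The middle tag $(\alpha,\beta)$ describes the edges between $V_\alpha$ and $V_\beta$. In layers 1 and 3, the tag $(v,\alpha)$ has the pairs $(y,y)$ for the neighbours $y\in V_\alpha$ of $v$. The list contains $((v,\alpha),(\alpha,\beta),(v,\beta))$ for all $v,\alpha,\beta$. Solutions correspond to triangles, and $M=O(N^2)$. Hence $L=\tO(N^{5/2})$, and time $O(L^{6/5-\eps})$ becomes $\tO(N^{3-5\eps/2})$.
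\end{proof}

We now prove Theorem~\ref{thm:red}, at first over a large alphabet.

\paragraph{Offset Gadget.}
The letters are $\la_0,\dots,\la_d$, the tags, two brackets $\lb,\rb$, and markers $\lp_y,\lqq_y$ for $y\in[n]$. For every $(x_1,\dots,x_d)\in\List$ we create the \emph{list word}
\[
\lb\,\la_0^{n+1}\,x_1\,\la_1^{n+1}\,x_2\cdots x_d\,\la_d^{n+1}\,\rb .
\]
A cut after $y$ letters of a block $\la_i^{n+1}$ stands for the value $y_i=y$. To move from block to block, we create for every $x\in\Lambda_i$ and $(y,z)\in E_x$ the \emph{step word} of layer $i$,
\[
\la_{i-1}^{\,n+1-y}\;x\;\la_i^{\,z}.
\]

\paragraph{Entry and Exit Gadgets.}
In a Word Break instance, all walks would start at one cut and end at another. Two walks with the same tags would then create an ambiguity, even for tags that are not on the list. We prevent this by making the message name both ends of the walk. For all $y,z\in[n]$ we add the words
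\[
\lp_y,\qquad \lp_y\,\lb\,\la_0^{\,y},\qquad \la_d^{\,n+1-z}\,\rb\,\lqq_z,\qquad \lqq_z .
\]
This completes $C$. It has $O(M)$ words of length $O(n)$.

\paragraph{A Solution Yields an Ambiguity.}
Let $h$ be the list word of a solution. The message $\lp_{y_0}\cdot h\cdot\lqq_{y_d}$ also factorizes into $\lp_{y_0}\lb\la_0^{y_0}$, the $d$ step words of the solution, and $\la_d^{n+1-y_d}\rb\lqq_{y_d}$.

\paragraph{An Ambiguity Yields a Solution.}
Suppose that a finite or right-infinite word has two factorizations. We may assume that their first codewords differ, so one is a proper prefix of the other. All list words have the same length, and outside the middle layer a step word is determined by $y$ and $x$. So there are only two possibilities.

\emph{Case 1: the first codewords are $\lp_y$ and $\lp_y\lb\la_0^y$.} The first factorization continues with a word that starts with $\lb$, which is the list word of some $(x_1,\dots,x_d)\in\List$. Put $y_0=y$. Suppose that the second factorization has a cut after $y_{i-1}\le n$ letters of the block $\la_{i-1}^{n+1}$ of this list word, where $1\le i\le d$. Its next codeword starts with $\la_{i-1}$, so it is a step word of layer $i$. To match the text it must be $\la_{i-1}^{n+1-y_{i-1}}x_i\la_i^{y_i}$ with $(y_{i-1},y_i)\in E_{x_i}$. By induction we obtain a solution.

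\emph{Case 2: the first codewords are step words of layer $m$ that differ only in $z$.} We show that this is impossible. We claim that for $i=m,\dots,d$ the two factorizations have cuts $\pi<\pi'$, one each, with only letters $\la_i$ between them. This holds for $i=m$.

Given such cuts, the codeword starting at $\pi$ begins with $\la_i^{n+1-y}x$ for some $y$, where $x$ is a tag of layer $i+1$ if $i<d$, and $x=\rb$ if $i=d$. This letter $x$ comes after $\pi'$, and no codeword starts with $x$. Hence the codeword starting at $\pi'$ begins with $\la_i^{n+1-y'}x$, where $y'=y+\pi'-\pi>y$. If $i<d$, then $i+1$ is not the middle layer, so the two codewords end with $\la_{i+1}^y$ and $\la_{i+1}^{y'}$. This proves the claim for $i+1$. For $i=d$, the letter after $\rb$ would have to be both $\lqq_y$ and $\lqq_{y'}$, a contradiction.

\paragraph{Circular Words.}
Assume that there is no solution, so $C$ is uniquely decipherable. It suffices to show that any two factorizations of a circular word share a cut, since opening the circle there shows that they are equal.

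The letters $\lp_y$ occur only at the start of codewords, and the letters $\lqq_z$ only at the end. If one of them appears, we have a common cut. Otherwise only list words and step words are used. Then $\lb$ occurs only at the start of codewords, and if it appears we again have a common cut. Finally, suppose that only step words are used, and take one of the highest layer $i$ in the first factorization. It ends with $\la_i$, and the next word starts with some $\la_j$ with $j<i$. No codeword contains $\la_i\la_j$, so both factorizations cut there.

\paragraph{Binary Alphabet.}
Give the letters distinct names $b_1\cdots b_g$ of $g=O(\log M)$ bits, and replace each letter by the block $110\,b_10\,b_20\cdots b_g0$. In a finite, infinite or circular concatenation of blocks, the word $11$ occurs exactly at the starts of blocks. So factorizations of encoded words correspond bijectively to factorizations of the original words. This proves Theorem~\ref{thm:red}.

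\section{Algorithm for Unique Decipherability}\label{sec:algo}

A graph search does not need to see every edge. It only needs to find an unvisited neighbour, or to learn that there is none. The following lemma provides this operation for jump edges.

\begin{lemma}\label{lem:jump}
One can maintain a set $U$ of vertices of $G$, initially containing all vertices, under deletions and the following query.
\begin{itemize}
\item $\Next(v)$: return some $v'\in U$ such that $v\to v'$ is a jump edge, or report that there is none.
\end{itemize}
The data structure is deterministic, and any sequence of $O(L)$ operations takes total time $\tO(L^{4/3})$, including preprocessing.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Give each source $(w,i)$ the initial distance $|w|$. Give each edge from a hub to $(w,j)$ the weight $|w|-j$, and all other edges weight $0$. In the proof of Lemma~\ref{lem:SP}, the weight of a path is then the length spelled by the leading sequence. So the distance to the nearest sink is the length of a shortest ambiguous message, and it is infinite if there is none.

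Run Dijkstra's algorithm, relaxing hub edges explicitly. When a vertex $v$ is extracted at distance $\Delta$, delete it from $U$ and call $\Next(v)$ until it fails. Each returned vertex has not been extracted yet, so its distance is exactly $\Delta$. We give it the key $\Delta$ and delete it from $U$. Vertices outside $U$ already have their final keys, so we lose nothing by ignoring jump edges into them.

Each vertex is returned at most once and causes at most one failed call. Hence there are at most $2L$ calls. A shortest path has fewer than $L$ edges, and we read off the two factorizations from it as lists of codeword indices.
\end{proof}

We prove Lemma~\ref{lem:jump} in two steps. The first is a data structure for shifted sets of integers, which we also use in Section~\ref{sec:few}.

\subsection{Shift Queries}

\begin{lemma}\label{lem:shift}
Let $W,h,b\ge1$ be integers, $Y\subseteq\{-W,\dots,W\}$, and $S_1,\dots,S_h\subseteq\{-2W,\dots,2W\}$. One can maintain a set $U$, initially $Y$, under deletions and the following query, for $|x|\le W$ and $r\in[h]$.
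\begin{itemize}
\item $\Find(x,r)$: return some $y\in U$ with $y-x\in S_r$, or report that there is none.
\end{itemize}
The data structure is deterministic, and with $Q$ queries its total time is $\tO\big(hW(1+|Y|/b)+Qb\big)$.
\end{lemma}

\begin{proof}
Store each $S_r$ as a bit vector. Split $Y$ into $\lceil|Y|/b\rceil$ groups of size at most $b$, and build a balanced binary tree whose leaves are these groups. For a node $\nu$, let $U_\nu$ be the set of elements of $U$ below $\nu$. To \emph{refresh} $\nu$, compute
\[
c_\nu[x,r]=|\{y\in U_\nu: y-x\in S_r\}|\qquad\text{for all }x,r,
\]
and empty a \emph{buffer} $B_\nu$. The number $c_\nu[x,r]$ is the coefficient of $T^x$ in $\big(\sum_{y\in U_\nu}T^y\big)\big(\sum_{s\in S_r}T^{-s}\big)$, so a refresh takes time $\tO(hW)$.

Initially we refresh every node. A deleted element is put into the buffers of all ancestors of its leaf, and a node is refreshed when its buffer has $b$ elements. Each level of the tree receives at most $|Y|$ buffer insertions. Hence there are $\tO(1+|Y|/b)$ refreshes in total.

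At any time, the current value of $|\{y\in U_\nu:y-x\in S_r\}|$ equals
\[
c_\nu[x,r]-|\{y\in B_\nu:y-x\in S_r\}|,
\]
which we evaluate in time $O(b)$. A query fails if this value is zero at the root. Otherwise we repeatedly descend to a child with a positive value, and scan the leaf that we reach. This takes time $\tO(b)$.
\end{proof}

\subsection{Jump Queries}

Let $\lambda=\lceil L^{1/3}\rceil$. For each power of two $q\le L$, let $C_q$ be the set of codewords with length in $[q,2q)$, so that $|C_q|\le L/q$. We handle each of the $O(\log L)$ sets $C_q$ separately, and $\Next$ tries all of them.

\paragraph{Preprocessing.}
Build the prefix forest of $C_q$, and find the longest word of $C_q$ that starts at each position of each codeword. If $q\le\lambda$, every node has at most $\lambda$ ancestors, and we need nothing more.

Let $q>\lambda$. Classify the nodes by their depth modulo $\lambda$, and call the nodes of a smallest class \emph{checkpoints}. They play the role of the packed paths in~\cite{BGL}. Their number is
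\[
h\le |C_q|/\lambda\le L/(q\lambda),
\]
and any $\lambda$ consecutive nodes on a path to a root include a checkpoint. For a checkpoint $z$, let $S_z\subseteq[q,2q)$ be the set of lengths of its ancestors.

If $h\ge1$, we create a \emph{window} for each codeword $w$ with $|w|\ge q$ and each integer $g\ge0$ with $gq<|w|$. It is an instance of Lemma~\ref{lem:shift} with the $h$ sets $S_z$ and with $W=3q$ and $b=\lambda$. Its set $Y$ consists of the numbers $j-gq$ for all vertices $(w,j)$ with $gq\le j<(g+3)q$. There are at most $2L/q$ windows. Each vertex lies in at most three of them, and a deletion is passed on to these.

\paragraph{Query Algorithm.}
To answer $\Next((w,i))$, start at the longest word of $C_q$ that occurs at position $i$ of $w$, if there is one, and walk up the forest. At each word $z$ that is not a checkpoint, test whether $(w,i+|z|)\in U$. After at most $\lambda$ steps we succeed, pass the root, or arrive at a checkpoint $z$.

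In the last case, the untested words of $C_q$ that occur at $i$ are exactly the ancestors of $z$. The corresponding edges lead to the vertices $(w,j)$ with $j-i\in S_z$. All of these lie in the window with $g=\lfloor i/q\rfloor$. So the query $\Find(i-gq,z)$ in that window completes the answer.

\paragraph{Running Time.}
The walks and the $\Find$ queries cost $\tO(\lambda)$ per operation. Since $q>\lambda$ and $hq\le L/\lambda$, the remaining cost of one window is
\[
\tO\big(hq\,(1+3q/\lambda)\big)=\tO(qL/\lambda^2).
\]
Over all windows this is $\tO(L^2/\lambda^2)$. The total for $O(L)$ operations is $\tO(L\lambda+L^2/\lambda^2)=\tO(L^{4/3})$, which proves Lemma~\ref{lem:jump}.

\section{Algorithm for Few Codewords}\label{sec:few}

This section proves Theorem~\ref{thm:few}. If $L\le k^{21/8}$, then $L^{1/3}\le k^{7/8}$ and Theorem~\ref{thm:algo} suffices. So we assume $L>k^{21/8}$ and put $t=\lceil k^{1/8}\rceil$.

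A codeword can occur very often only if it is short or has a small period, and in the second case it occurs inside periodic stretches. We show that each such stretch can be entered and left at only $O(k)$ places, and we connect these places by shortcuts. Treating long stretches of small period separately is a common device in string algorithms; see for example~\cite{KK}.

\subsection{Runs and Terminals}

A \emph{run} of a codeword $w$ is an interval $[s,e]$ of positions, with length $e-s\ge4t$, such that $w[s..e)$ has smallest period $\rho\le t$ and cannot be extended in $w$ to either side with period $\rho$. Every fragment of length at least $4t$ with a period of at most $t$ extends to a run with the same smallest period.

Two distinct runs share fewer than $2t$ letters. Otherwise, by~\cite{FW}, they would have the same smallest period, and their union would have it too. It follows that no run contains another and that each letter lies in at most two runs. So the total length of all runs is at most $2L$.

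The \emph{root} of a run is the lexicographically smallest rotation $P$ of $w[s..s+\rho)$. Let $P^\infty$ be the two-sided infinite repetition of $P$. Since $P$ is not a proper power, a word of length at least $\rho$ occurs in $P^\infty$ at no more than one position modulo $\rho$. Aligning the run with $P^\infty$ thus gives each of its positions $i$ a \emph{phase} $\varphi(w,i)\in\Z_\rho$. Let $W_P$ be the greatest length of a run with root $P$, so that $\sum_PW_P\le2L$. We find all runs, roots and phases in time $\tO(tL)$, by scanning the codewords once for each $\rho\le t$.

A jump edge is \emph{periodic} if some run contains both its endpoints. An overlap edge $(u,i)\to(w,j)$ is \emph{periodic} if the word $u[i..)=w[0..j)$ has length at least $4t$ and a period of at most $t$. In that case it leads from a run that ends at $|u|$, a \emph{suffix run}, to a run that starts at $0$, a \emph{prefix run}. These runs have the same root, and $\varphi(u,i)=\varphi(w,0)$. All other edges are \emph{ordinary}.

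\begin{lemma}\label{lem:ordinary}
The ordinary jump edges can be listed in time $\tO(tL+kL/t)$.
\end{lemma}

\begin{proof}
Codewords shorter than $4t$ account for at most $4t$ edges per vertex. Any other codeword that gives an ordinary edge has smallest period greater than $t$. Its occurrences in a word are then more than $t$ apart, so it accounts for $O(L/t)$ edges. To list the edges leaving a vertex, go through its jump edges from longest to shortest and stop at the first periodic one. All shorter ones are periodic too.
\end{proof}

Let $\mathrm{pre}_\rho(z)$ and $\mathrm{suf}_\rho(z)$ be the lengths of the longest prefix and the longest suffix of $z$ with period $\rho$. A run $[s,e]$ of $w$ with smallest period $\rho$ \emph{marks} the vertex $(w,i)$, for $s\le i\le e$, if one of the following holds:
\begin{enumerate}
\item $e-s\le k$, or $i-s<4t$, or $e-i<4t$;
\item $(w,i)$ is a source;
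\item $i-s=\mathrm{suf}_\rho(z)$ or $e-i=\mathrm{pre}_\rho(z)$ for some $z\in C$.
\end{enumerate}
A \emph{terminal} is a vertex that is marked or lies in no run. All sources and sinks are terminals. A vertex that lies in two runs is marked by both, by the first condition. Hence a non-terminal lies in exactly one run, and a run of length $R$ contains $O(\min\{k,R\})$ terminals. After computing $\mathrm{pre}_\rho$ and $\mathrm{suf}_\rho$ for all $\rho\le t$ in time $O(tL)$, we find the terminals of such a run in time $O(R)$.

\begin{lemma}\label{lem:nonterminal}
Every edge incident to a non-terminal is periodic.
\end{lemma}

\begin{proof}
Let $(w,i)$ be a non-terminal in the run $[s,e]$, so $i-s\ge4t$ and $e-i\ge4t$. Consider an ordinary edge entering it. A jump edge must start before $s$. For an overlap edge we must have $s>0$, since otherwise $w[0..i)$ has period $\rho$. In both cases some codeword $z$ ends with $w[s-1..i)$. This word does not have period $\rho$, while $w[s..i)$ does. Thus $\mathrm{suf}_\rho(z)=i-s$, and $(w,i)$ is marked, a contradiction.

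For an ordinary edge leaving $(w,i)$, we find in the same way that $e<|w|$ and that some codeword $z$ starts with $w[i..e+1)$. Then $\mathrm{pre}_\rho(z)=e-i$, again a contradiction.
\end{proof}

\subsection{Shortcuts}

Fix a root $P$ of length $\rho$. We describe the moves of one and of two pointers on $P^\infty$ by weighted multigraphs.

The graph $H_1$ has node set $\Z_\rho$. For each codeword $z$ with $|z|\le W_P$ that occurs at position $a$ of $P^\infty$, it has an edge $a\to a+|z|$ of weight $|z|$. The graph $H_2$ has node set $\Z_\rho^2$. For each edge $a\to a'$ of weight $\ell$ in $H_1$ and each $b\in\Z_\rho$, it has an edge $(a,b)\to(a',b)$ of weight $-\ell$ and an edge $(b,a)\to(b,a')$ of weight $\ell$. So a walk in $H_2$ advances two pointers $x,y$ over codewords, and its weight is the change in $y-x$.

\begin{lemma}\label{lem:closure}
In time $\tO(t^6W_P)$ one can compute, for $r\in\{1,2\}$ and all nodes $c,c'$ of $H_r$, a set $F_r(c,c')\subseteq[-2W_P,2W_P]$ with two properties.
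\begin{enumerate}
\item Each element is the weight of a walk from $c$ to $c'$.
\item The set contains the weight of every walk from $c$ to $c'$ that has at most $L$ edges and all of whose subwalks have weight in $[-2W_P,2W_P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We find the edges of $H_1$ by following $P^\infty$ in the trie of $C$ for at most $W_P$ letters from each of the $\rho$ phases. Initialize $F_r(c,c')$ with the weights of walks with at most one edge. Then, $\lceil\log_2L\rceil$ times, simultaneously replace each $F_r(c,c')$ by
\[
[-2W_P,2W_P]\;\cap\;\bigcup_{c''}\big(F_r(c,c'')+F_r(c'',c')\big).
\]
The first property is invariant. After $g$ rounds the second holds for walks with at most $2^g$ edges. A round computes at most $\rho^6$ sumsets, each by one polynomial multiplication.
\end{proof}

We define two kinds of shortcuts between terminals in runs with root $P$.
\begin{itemize}
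\item An \emph{inner shortcut} leads from $(w,i)$ to $(w,j)$ in the same run if $j-i\in F_1(\varphi(w,i),\varphi(w,j))$.
\item Let $(u,i)$ lie in a suffix run and $(w,j)$ in a prefix run. Put $\delta=|u|-i$ and $c=(\varphi(u,i),\varphi(u,|u|))$. An \emph{outer shortcut} leads from $(u,i)$ to $(w,j)$ if
\[
j-\delta\in F_2\big(c,(\varphi(w,0),\varphi(w,j))\big)\quad\text{or}\quad -j-\delta\in F_2\big(c,(\varphi(w,j),\varphi(w,0))\big).
\]
\end{itemize}
Let $G'$ be the graph on the vertices of $G$ with all ordinary jump edges, all overlap edges, and all shortcuts.

\begin{lemma}\label{lem:shortcuts}
The set $C$ is uniquely decipherable if and only if no sink is reachable from a source in $G'$.
\end{lemma}

\begin{proof}
For one direction it suffices, by Lemma~\ref{lem:SP}, to show that shortcuts preserve the property of having a remainder as label. Then a reachable sink makes the empty word a remainder. For an inner shortcut this is clear, because $w[i..j)$ is a concatenation of codewords.

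For an outer shortcut, take two sequences with different first codewords that spell $\mu$ and $\mu\,u[i..)$. Place pointers $x$ and $y=x+\delta$ on $P^\infty$ with $x\equiv\varphi(u,i)$, so that $P^\infty[x..y)=u[i..)$. The shortcut comes from a walk in $H_2$ that moves them to some $x'$ and $y'$. Append the codewords passed by each pointer to its sequence. The sequences now spell $\mu P^\infty[x..x')$ and $\mu P^\infty[x..y')$. In both cases of the definition, $|y'-x'|=j$ and the left pointer has phase $\varphi(w,0)$. So the longer word is the shorter one followed by $w[0..j)$. Appending $w$ to the sequence of the shorter word shows that $w[j..)$ is a remainder.

For the other direction, take a simple path from a source to a sink in $G$, and cut it at its terminals. We show that the two ends of each piece are joined by an edge of $G'$. This is clear if the piece is a single ordinary jump edge or a single overlap edge. Otherwise all its edges are periodic, by Lemma~\ref{lem:nonterminal}. Each inner vertex of the piece lies in a unique run, so the piece changes runs only along overlap edges, and all its runs have the same root $P$. If it has no overlap edge, it is a walk in $H_1$ of weight at most $W_P$, and we have an inner shortcut.

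Now suppose that it has $g\ge1$ overlap edges and visits the codewords $u=w_0,w_1,\dots,w_g=w$, going from $(u,i)$ to $(w,j)$. It starts in a suffix run and ends in a prefix run. For $0<l<g$, the run visited in $w_l$ is both a prefix run and a suffix run, so it is all of $w_l$. Lay these runs on $P^\infty$ one after the other, so that the two copies of each overlap coincide.

Put $x$ on position $i$ of $u$ and $y$ on the end of $u$, and follow the piece. Until the last overlap edge, we keep one pointer on the current vertex and the other on the end of the current codeword. On a jump edge, we advance the pointer on the current vertex. On the overlap edge into $w_l$ with $l<g$, that pointer is at the start of $w_l$. We advance it over $w_l$, and the other pointer is now on the current vertex. On the last overlap edge we move nothing, so one pointer is at the start of $w$ and the other is on the current vertex. The remaining jump edges advance the latter to position $j$ of $w$.

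This is a walk in $H_2$ with at most $L$ edges. Both pointers always lie in one run, so $|y-x|\le W_P$ throughout, and every subwalk has weight in $[-2W_P,2W_P]$. Initially $y-x=\delta$. At the end the pointers are on positions $0$ and $j$ of $w$, in one of the two orders. These are the two cases in the definition of an outer shortcut.
\end{proof}

\subsection{The Search}

We search $G'$ from the sources. Ordinary jump edges and hub edges are stored explicitly. Shortcuts are stored in instances of Lemma~\ref{lem:shift} with $h=1$ and $b=\lceil\sqrt W\rceil$. When the search first reaches a terminal, it queries each relevant instance until the query fails. Every returned element is deleted from that instance, and its terminals count as reached. An instance with $N$ associated terminals, counting both starts and ends of shortcuts, thus receives $O(N)$ queries and takes time
\begin{equation}\label{eq:cost}
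\tO\big(W+N\sqrt W\big).
\end{equation}

\paragraph{Inner Shortcuts.}
For a run of length $R$ and each pair $(a,a')$ of phases we create one instance, with $W=R$ and positions measured from the start of the run. Its set $Y$ holds the terminals of phase $a'$, its set $S_1$ is $F_1(a,a')\cap[0,R]$, and it is queried by the terminals of phase $a$. There are at most $t^2$ instances, and each terminal is associated with at most $2t$ of them. By~\eqref{eq:cost}, the run costs
\[
\tO\big(t^2R+t\min\{k,R\}\sqrt R\big)=\tO\big((t^2+t\sqrt k)R\big).
\]
Over all runs this is $\tO(Lk^{5/8})$.

\paragraph{Outer Shortcuts.}
For each root $P$ and each pair $c=(c_1,c_2)$, $c'=(c_1',c_2')$ of nodes of $H_2$ we create one instance, with $S_1=F_2(c,c')$. A terminal $(u,i)$ of a suffix run with $(\varphi(u,i),\varphi(u,|u|))=c$ queries it with the value $|u|-i$. A terminal $(w,j)$ of a prefix run contributes the value $j$ to $Y$ if $c'=(\varphi(w,0),\varphi(w,j))$, and the value $-j$ if $c'=(\varphi(w,j),\varphi(w,0))$. With each value in $Y$ we store the list of terminals that contribute it.

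Modulo $\rho$, all query values equal $c_2-c_1$, all elements of $Y$ equal $c_2'-c_1'$, and all elements of $S_1$ equal the difference of the two. After subtracting these residues and dividing by $\rho$, we may therefore take $W=O(W_P/\rho)$.

Let $N_P$ be the number of terminals in prefix and suffix runs with root $P$. Each codeword has at most one run of either kind, so $\sum_PN_P=O(k^2)$. Each terminal is associated with $O(\rho^2)$ of the $\rho^4$ instances. By~\eqref{eq:cost}, the total cost is
\[
\sum_P\tO\Big(\rho^4W_P+\rho^2N_P\sqrt{W_P/\rho}\Big)=\tO\big(t^4L+t^{3/2}k^2\sqrt L\big).
\]

\paragraph{Running Time.}
Lemma~\ref{lem:ordinary} takes time $\tO(Lk^{7/8})$. Lemma~\ref{lem:closure} takes time $\tO(t^6L)=\tO(Lk^{3/4})$ over all roots. Of the terms for the search, only $t^{3/2}k^2\sqrt L=O(k^{35/16}\sqrt L)$ remains to be bounded. It is $O(Lk^{7/8})$, because $\sqrt L>k^{21/16}$. This proves Theorem~\ref{thm:few}.

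\section{Deciphering Delay and Circularity}\label{sec:more}

Both properties imply unique decipherability. Given that, they are questions about cycles in $G$. This connection is classical, and we include a proof for the form that we need.

\begin{lemma}\label{lem:cycles}
Let $C$ be uniquely decipherable. Then $C$ has finite deciphering delay if and only if no cycle of $G$ is reachable from a source. It is circular if and only if $G$ has no cycle.
\end{lemma}

\begin{proof}
We read paths as pairs of sequences, as in Lemma~\ref{lem:SP}.

Two factorizations of a right-infinite word with different first codewords share no later cut, by unique decipherability. So they give an infinite walk from a source, which contains a cycle. Conversely, an infinite walk from a source gives two sequences with different first codewords. The lengths that they spell never differ by more than $L$, so both are infinite and spell the same word.

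Two different factorizations of a circular word share no cut either. Unroll the circle, starting at a cut of one factorization. This cut lies strictly inside a codeword of the other, so we obtain an infinite walk in $G$, and hence a cycle.

Conversely, take a cycle through a vertex with label $\sigma$. Traverse it twice, so that the two sequences regain their roles. Let $\alpha$ and $\beta$ be the words appended to the lagging and the leading sequence. Then $\alpha\sigma=\sigma\beta$, so $|\alpha|=|\beta|>0$ and $\alpha\alpha\alpha\cdots=\sigma\beta\beta\cdots$. Repeating the traversal forever gives two sets of cuts in this infinite word, starting at $0$ and at $|\sigma|$, and both have period $|\alpha|$. They are disjoint, because the walk never meets a sink. Modulo $|\alpha|$, they are two different factorizations of the circular word $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
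For the lower bounds, note that in Theorem~\ref{thm:red} the three properties hold or fail together. So the proof of Theorem~\ref{thm:lower} applies unchanged.

For the algorithms, first test unique decipherability by Theorem~\ref{thm:algo}. Then run a depth-first search on $G$ with its hubs, from the sources for deciphering delay and from all vertices for circularity. Hub edges are scanned explicitly. For jump edges we keep two copies of the data structure of Lemma~\ref{lem:jump}. The first holds the undiscovered vertices and drives the search. The second holds the unfinished vertices.

Just before finishing a vertex or hub, we check whether it has an unfinished out-neighbour, by scanning its hub edges and, for a vertex, making one query to the second copy. All its out-neighbours have been discovered by then, so an unfinished one lies on the stack. A depth-first search meets such an edge if and only if the part of the graph that it explores contains a cycle. There are $O(L)$ operations in total, so the time is $\tO(L^{4/3})$.
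\end{proof}

\end{document}
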